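\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\T{\mathbb T}
\def\eps{\varepsilon}
\def\Cal{\mathcal}
\def\divv{\operatorname{div}}
\def\rot{\operatorname{curl}}
\def\supp{\operatorname{supp}}
\def\Tr{\operatorname{Tr}}
\def\Ree{\operatorname{Re}}
\def\Imm{\operatorname{Im}}
\def\HS{\mathrm{HS}}

\begin{document}
\title[Attractor dimension for 3D Euler--Bardina equations]
{Optimal bounds of the attractor dimension for 3D damped Euler--Bardina
equations in the whole range of parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

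\begin{abstract}
We find, up to constant factors, the largest dimension of the global
attractor of the damped 3D Euler--Bardina equations over forces of a given
$L^2$-size. The result holds for all values of the regularization parameter
$\alpha$ and the damping coefficient $\gamma$, on the torus, in the whole
space, and in every smooth bounded domain with Dirichlet boundary conditions.
For fixed damping and size of the force, the growth as $\alpha\to0$ is of order
$\alpha^{-9/4}$ on the torus and in bounded domains, which improves the known
bound $\alpha^{-5/2}$. In the whole space the order $\alpha^{-5/2}$ is attained.
The lower bounds come from the instability of arrays of compactly
supported vortex rings.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s1}

The dimension of the global attractor is the usual measure of the number of
degrees of freedom of a forced dissipative fluid, see \cite{BV,T}. For the
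3D Navier--Stokes and Euler equations it is out of reach, since global
well-posedness is not available. For their regularizations it is finite, and
one can ask how it depends on the physical parameters and on the length scale
of the regularization. The volume contraction method answers this from above.
Matching lower bounds are much rarer, because they require flows with
very many unstable modes.

This paper deals with the damped Euler--Bardina system
\begin{equation}\label{1.eq}
\left\{\begin{aligned}
&\partial_tu+(\bar u,\nabla)\bar u+\gamma u+\nabla p=g,\qquad\divv\bar u=0,\\
&u=\bar u-\alpha\Delta\bar u+\nabla q,\qquad u(0)=u_0,
\end{aligned}\right.
\end{equation}
where $\gamma>0$ is the Ekman damping coefficient, $\alpha>0$ is the square of
the filter length and $g\in L^2$ is the force. For the origin of the model and
its relation to the Voigt regularization see \cite{CLT,IKZ}. We consider it
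\begin{enumerate}
\item on the torus $\Omega=\T^3=[0,2\pi]^3$, where all vector fields have zero mean;
\item in the whole space $\Omega=\R^3$, where we set $|\Omega|=\infty$;
\item in a smooth bounded domain $\Omega\subset\R^3$, with $\bar u|_{\partial\Omega}=0$.
\end{enumerate}
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and the norm in
$L^2$. The phase space $\mathbf H^1$ consists of the divergence free
$H^1$-fields satisfying the above conditions, and carries the scalar product
$$
(v,w)_\alpha=(v,w)+\alpha(\nabla v,\nabla w).
$$

Ilyin, Kostianko and Zelik \cite{IKZ} proved that in all three cases
\eqref{1.eq} has a global attractor $\mathscr A\subset\mathbf H^1$, and that
\begin{equation}\label{1.old}
\dim_F\mathscr A\le\frac1{12\pi}\,\frac{\|g\|^2}{\alpha^{5/2}\gamma^4}.
\end{equation}
They also showed that on $\T^3$ this order is attained as $\alpha\to0$ by a
family of Kolmogorov flows. Along that family the force is small:
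$\|g\|^2\sim\alpha\gamma^4$. To our knowledge, \eqref{1.old} has remained the
best upper bound (see \cite{IKZ2}), and no lower bounds are known in the whole
space or in bounded domains.

To state the results for all parameters, let $F$ be a bound for $\|g\|$ and put
\begin{equation}\label{1.GN}
\ell=\min\{\alpha^{1/2},|\Omega|^{1/3}\},\qquad
G=\frac{F^2\ell^3}{\alpha^4\gamma^4},\qquad N=\frac{|\Omega|}{\ell^3}\ge1 .
\end{equation}
In the main case $\alpha\le|\Omega|^{2/3}$, the number
$G=F^2\alpha^{-5/2}\gamma^{-4}$ is the one in \eqref{1.old}, and
$N=|\Omega|\alpha^{-3/2}$ counts the cells of the filter size that fit into
$\Omega$. The first main result improves \eqref{1.old} whenever $G\gg N$.

\begin{theorem}\label{Th.up}
If $\Omega$ is the torus or a bounded domain, then
\begin{equation}\label{1.new}
\dim_F\mathscr A\le C_1\,\frac{|\Omega|^{1/4}\|g\|^{3/2}}{\alpha^{9/4}\gamma^3},
\end{equation}
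where $C_1$ is an absolute constant. In a bounded domain one can take $C_1=0.18$.
In all three cases, if $\|g\|\le F$, then with an absolute constant $C$
\begin{equation}\label{1.up}
\dim_F\mathscr A\le C\min\{G,\;G^{3/4}N^{1/4}\}.
\end{equation}
\end{theorem}

The proof combines the trace estimate of \cite{IKZ} with a collective Sobolev
inequality going back to Lieb \cite{Lieb}. Spectral inequalities of a similar
kind have been applied to viscous Voigt models in \cite{IZ,IKalZ}.

The second main result, which takes most of the paper, says that \eqref{1.up}
is optimal in every regime and for every domain.

\begin{theorem}\label{Th.low}
Let $\Omega$ be any of the domains above. There is $c>0$ such that for all
$\alpha,\gamma,F>0$ one can find a divergence free force
$g\in C_0^\infty(\Omega)$ with $\|g\|\le F$ for which
\begin{equation}\label{1.low}
\dim_F\mathscr A\ge\dim_H\mathscr A\ge c\min\{G,\;G^{3/4}N^{1/4}\}-1 .
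\end{equation}
The constant $c$ is absolute for $\T^3$ and $\R^3$. For a bounded domain it
depends only on the ratio of the inradius of $\Omega$ to $|\Omega|^{1/3}$.
\end{theorem}

Thus, for $\alpha\le|\Omega|^{2/3}$ and $G$ larger than a constant,
$$
\sup_{\|g\|\le F}\dim_F\mathscr A\;\asymp\;
\begin{cases}
\dfrac{F^2}{\alpha^{5/2}\gamma^4},& F^2\le\alpha\gamma^4|\Omega|,\\[3mm]
\dfrac{|\Omega|^{1/4}F^{3/2}}{\alpha^{9/4}\gamma^3},& F^2\ge\alpha\gamma^4|\Omega|.
\end{cases}
$$
In $\R^3$ only the first case occurs, so the order of \eqref{1.old} is sharp
there. If $|\Omega|<\infty$, each of the limits $\alpha\to0$, $\gamma\to0$,
$F\to\infty$, with the other two parameters fixed, leads to the second case.
The Kolmogorov flows of \cite{IKZ} lie on the border between the two cases.

Following Kostianko, Ilyin, Stone and Zelik \cite{KISZ}, who treated the 2D
Navier--Stokes equations, we use an equilibrium made of many copies of one
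localized vortex. In \cite{KISZ} each copy supplies an unstable mode, and the
copies are placed far enough apart for perturbation theory to apply. For
$G\gg N$ this is not sufficient: each copy has to supply about $(G/N)^{3/4}$
unstable modes, and the separation cannot grow with this number. Two further
steps are therefore needed.

First, we take as the vortex the compactly supported steady Euler flow of
Gavrilov \cite{Gav}. We show that the regularized linearization around it has
at least $c\eps^{-3/2}$ eigenvalues with real part greater than $\eps$.
The proof is guided by the geometric optics approach to instability
\cite{FV,LH}, which was recently applied to Gavrilov's flows for the
non-regularized equations in \cite{Dai}. Those results are not used here.

Second, we control the interaction of the vortices with each other and with the
boundary without any resolvent estimates. We let the size $\tau$ of the vortices be
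complex. The total growth rate of the unstable modes is then a subharmonic
function of $\tau$, and at $\tau=0$ the vortices decouple. The maximum principle
in a slit disc carries the lower bound from $\tau=0$ to a real value of $\tau$
bounded away from zero. The use of subharmonicity to bound growth rates from
below is due to Herman \cite{Her}.

As in \cite{IKZ}, the extremal forces depend on $\alpha$. We make no claim about
the limit $\alpha\to0$ for one fixed force, about the best constants, or about
the 2D case.

In \S\ref{s2} we recall the basic facts on \eqref{1.eq} and estimate time averages
on the attractor. Theorem~\ref{Th.up} is proved in \S\ref{s3}. A single vortex ring is
analysed in \S\ref{s4}, and Theorem~\ref{Th.low} is proved in \S\ref{s5}. The
collective Sobolev inequality and three lemmas on non-self-adjoint operators are
proved in Appendices~\ref{sA} and~\ref{sB}. Eigenvalues are always counted with
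algebraic multiplicity.

\section{The attractor and a priori estimates}\label{s2}

In terms of $\bar u$, system \eqref{1.eq} reads
\begin{equation}\label{2.weak}
(\partial_t\bar u+\gamma\bar u,\psi)_\alpha+((\bar u,\nabla)\bar u,\psi)=(g,\psi),
\qquad\psi\in\mathbf H^1 .
\end{equation}
By \cite[\S\S2--3]{IKZ}, this is an ODE in $\mathbf H^1$ with a smooth right-hand
side. It generates a smooth semigroup with a compact global attractor
$\mathscr A$, which is the union of all bounded complete trajectories, and its
solutions satisfy
\begin{equation}\label{2.en}
\frac12\frac d{dt}\|\bar u\|_\alpha^2+\gamma\|\bar u\|^2+\gamma\alpha\|\nabla\bar u\|^2=(g,\bar u).
\end{equation}
If $|\Omega|<\infty$, the Poincar\'e inequality
$\|w\|\le C|\Omega|^{1/3}\|\nabla w\|$ holds in $\mathbf H^1$ with an absolute
constant. Hence in all three cases
\begin{equation}\label{2.poi}
\|w\|^2\le C\ell^2\alpha^{-1}\|w\|_\alpha^2,\qquad w\in\mathbf H^1 .
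\end{equation}

\begin{proposition}\label{P.av}
The quantity
$$
I:=\limsup_{t\to\infty}\sup_{\bar u(0)\in\mathscr A}\frac1t\int_0^t\|\nabla\bar u(s)\|\,ds
$$
satisfies
\begin{equation}\label{2.av}
I\le\frac{\|g\|}{2\gamma\sqrt\alpha}\qquad\text{and}\qquad I\le C\,\frac{\ell\,\|g\|}{\gamma\alpha}.
\end{equation}
\end{proposition}

\begin{proof}
We insert $(g,\bar u)\le\gamma\|\bar u\|^2+\|g\|^2/(4\gamma)$ into \eqref{2.en} and
average in time. Since $\mathscr A$ is bounded, the Cauchy--Schwarz inequality in
$s$ gives the first bound. The second is obtained in the same way from
$$
(g,\bar u)\le C\ell\alpha^{-1/2}\|g\|\,\|\bar u\|_\alpha\le
\frac\gamma2\|\bar u\|_\alpha^2+C'\frac{\ell^2\|g\|^2}{\gamma\alpha}.\qedhere
$$
\end{proof}

The linearization of \eqref{2.weak} at a field $\bar u$ is
$\partial_t\theta=-\gamma\theta+L_{\bar u}\theta$, where
\begin{equation}\label{2.lin}
(L_{\bar u}\theta,\psi)_\alpha=-((\bar u,\nabla)\theta+(\theta,\nabla)\bar u,\psi).
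\end{equation}
Let $\bar u$ be a smooth compactly supported equilibrium. Then $L_{\bar u}$ is
compact, so it has a finite number $\nu$ of eigenvalues with $\Ree\lambda>\gamma$.
They give rise to a $\nu$-dimensional local unstable manifold, which lies in
$\mathscr A$, see \cite{BV}. Therefore
\begin{equation}\label{2.ind}
\dim_F\mathscr A\ge\dim_H\mathscr A\ge\nu .
\end{equation}

\section{Upper bounds for the fractal dimension}\label{s3}

Let
$$
q(n)=\limsup_{t\to\infty}\sup_{\bar u(0)\in\mathscr A}\frac1t\int_0^t
\sup_{\{\theta_j\}}\sum_{j=1}^n\big((L_{\bar u(s)}-\gamma)\theta_j,\theta_j\big)_\alpha\,ds,
$$
where the families $\{\theta_j\}_{j=1}^n$ are orthonormal in $\mathbf H^1$. We use
the volume contraction theorem of \cite{CI} in the same form as \cite{IKZ}:
if $q(n)\le-\gamma n+An^\sigma$ for all $n\in\mathbb N$, with $0<\sigma<1$, then
$\dim_F\mathscr A$ does not exceed the positive zero of this concave majorant.

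\begin{proof}[Proof of Theorem \ref{Th.up}]
Put $\rho=\sum_j|\theta_j|^2$. The transport term in \eqref{2.lin} does not
contribute to the trace. The symmetric part of $\nabla\bar u$ is trace free, so its
operator norm is at most $\sqrt{2/3}\,|\nabla\bar u|$, see \cite[Appendix B]{IKZ}. Hence
$$
\sum_{j=1}^n(L_{\bar u}\theta_j,\theta_j)_\alpha
=-\sum_{j=1}^n((\theta_j,\nabla)\bar u,\theta_j)\le\sqrt{2/3}\,\|\nabla\bar u\|\,\|\rho\|.
$$
If $|\Omega|<\infty$, Theorem~\ref{Th.A} gives
\begin{equation}\label{3.q}
q(n)\le-\gamma n+\sqrt{2/3}\;c_A|\Omega|^{1/6}\alpha^{-1}I\,n^{1/3}.
\end{equation}
The first bound in \eqref{2.av} now yields \eqref{1.new} with
$C_1=(c_A/\sqrt6)^{3/2}$. In a bounded domain this equals
$27(2\pi)^{-2}6^{-3/4}<0.18$. The second bound in \eqref{2.av} yields
$$
\dim_F\mathscr A\le C\Big(\frac{|\Omega|^{1/6}\ell F}{\alpha^2\gamma^2}\Big)^{3/2}=CG^{3/4}N^{1/4}.
$$
It remains to show that $\dim_F\mathscr A\le CG$. For $\ell=\alpha^{1/2}$, and in
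particular in $\R^3$, this is \eqref{1.old}. For $\ell=|\Omega|^{1/3}$ we replace
$n^{1/3}$ by $n^{1/2}$ in \eqref{3.q} and get
$q(n)\le-\gamma n+C\gamma G^{1/2}n^{1/2}$.
\end{proof}

\begin{remark}
The first bound in \eqref{2.av} is smaller by a factor $\sqrt2$ than the one used
in \cite{IKZ}. With it, the proof given there yields \eqref{1.old} with the constant
$1/(24\pi)$.
\end{remark}

\section{Instability analysis of a vortex ring in $\R^3$}\label{s4}

We use cylindrical coordinates $(r,\varphi,z)$ and write $Jw=e_z\times w$.
The matrix $\nabla U$ of a vector field $U$ acts by $(\nabla U)w=(w,\nabla)U$.
In \S\S\ref{s4}--\ref{s5} the function spaces are complex, scalar products are linear
in the first argument, and $w^*$ is the complex conjugate of a vector $w$.

\subsection{Gavrilov's flow}
The following is proved in \cite[\S\S2--4]{Gav}. There are an analytic
function $p(r,z)$ near $(1,0)$, even in $z$, and an analytic function $\beta$
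near $0$, with
$$
p=\tfrac12\big((r-1)^2+z^2\big)+\text{higher order terms},\qquad\beta(0)=1,
$$
such that, with $b=\sqrt{p\,\beta(p)}$,
\begin{equation}\label{4.gav}
p_r^2+p_z^2+b^2=3r^2p,
\end{equation}
and the field $r^{-1}(p_ze_r+be_\varphi-p_re_z)$ is a steady solution of the Euler
equations with pressure $p$ away from the circle $r=1$, $z=0$. (In the notation of
\cite{Gav}, $b^2=H(4p)/16$ with $H(s)=4s+O(s^2)$.) The axisymmetric Euler equations are
invariant under reversal of the swirl. Since $p$ is constant along streamlines, the
field can also be multiplied by any function of $p$. We fix
\begin{equation}\label{4.U}
U=\frac{\chi(p)}r\,(p_ze_r-be_\varphi-p_re_z),\qquad
0\le\chi\in C_0^\infty(\eta,2\eta),\quad\chi\not\equiv0,
\end{equation}
extended by zero. The sign of the swirl will matter below. We take $\eta>0$ so small that
the solid torus $\{p\le2\eta\}$ lies in the ball $B=\{|x|<2\}$, away from the axis, and in it
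\begin{equation}\label{4.small}
p_{zz}>0,\qquad\partial_r\big(r^2/\beta(p)\big)>0,\qquad
\operatorname{sign}p_r(r,0)=\operatorname{sign}(r-1).
\end{equation}
Then $U\in C_0^\infty(B)$, $\divv U=0$, and $(U,\nabla)U$ is the gradient of a function
from $C_0^\infty(B)$.

The unstable modes will concentrate on the set $\Gamma$ where the function
$$
\Phi=\tfrac12\,r\,(U_\varphi+|U|)
$$
attains its maximum $E>0$. This set is compact and does not meet the axis. Define
$$
\xi=\frac{U_re_r+U_ze_z}{2E}+\frac{e_\varphi}r,\qquad t=2E\,e_r\times\xi,\qquad
M=\nabla U-\frac{|U|}rJ .
$$
Let $S$ be the real symmetric matrix $e_r\otimes t+t\otimes e_r$, multiplied by a smooth
axisymmetric cut-off function which equals $1$ near $\Gamma$ and has compact support
off the axis.

\begin{lemma}\label{L.geom}
At every point of $\Gamma$ we have
\begin{equation}\label{4.id}
2E\xi-U=|U|e_\varphi,\qquad U\cdot\xi=E|\xi|^2,\qquad S\xi=0,
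\end{equation}
and $\Ree(Mw\cdot Sw^*)>0$ for all $w\in\C^3\setminus\{0\}$ with $\xi\cdot w=0$.
\end{lemma}

\begin{proof}
By \eqref{4.gav}, $2\Phi=\chi(p)(r\sqrt{3p}-b)$, and $\chi(p)>0$ on $\Gamma$. So at a
point of $\Gamma$ the coordinate $r$ is maximal on the level curve of $p$. By
\eqref{4.small} and the evenness of $p$, this means that $z=0$ and $r>1$. At this point
$U_r=0$ and $U_z<0$. Writing $\sigma=|U|$, we have $2E=r(U_\varphi+\sigma)$ and
$$
2E\xi=(U_\varphi+\sigma)e_\varphi+U_ze_z,\qquad t=(U_\varphi+\sigma)e_z-U_ze_\varphi .
$$
Together with $U_z^2=(\sigma-U_\varphi)(\sigma+U_\varphi)$ this gives \eqref{4.id}.

Let a prime denote $\partial_r$. Since $U_r$ is odd in $z$ and $U_\varphi,U_z$ are even,
$$
Me_r=\Big(U_\varphi'-\frac\sigma r\Big)e_\varphi+U_z'e_z,\qquad
Me_\varphi=\frac{\sigma-U_\varphi}r\,e_r,\qquad Me_z=\frac{\chi(p)p_{zz}}r\,e_r .
$$
Hence $Mt=\mu_2e_r$, where
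$$
r\mu_2=(U_\varphi+\sigma)\chi(p)p_{zz}-U_z(\sigma-U_\varphi)>0 .
$$
The condition $\Phi'=0$ reads $(U_\varphi+\sigma)(U_\varphi'+\sigma/r)+U_zU_z'=0$.
Using it to eliminate $U_\varphi'$, we find
$$
\mu_1:=Me_r\cdot t=(U_\varphi+\sigma)U_z'-U_z\Big(U_\varphi'-\frac\sigma r\Big)
=\frac{2\sigma}r\,(rU_z)'.
$$
To determine the sign, note that for $z=0$ and $r>1$
$$
2\Phi=(-rU_z)\big(\sqrt{1+s^2}-s\big),\qquad
s=\frac b{p_r}=\Big(\frac{3r^2}{\beta(p)}-1\Big)^{-1/2}.
$$
By \eqref{4.small} we have $s'<0$, so the second factor has a positive $r$-derivative.
Both factors are positive and $\Phi'=0$. Therefore $(-rU_z)'<0$, that is, $\mu_1>0$.

Finally, if $\xi\cdot w=0$, then $w=w_1e_r+w_2t$ and $Sw=|t|^2w_2e_r+w_1t$. Thus
$Mw\cdot Sw^*=\mu_1|w_1|^2+\mu_2|t|^2|w_2|^2$.
\end{proof}

\subsection{The linearized operator}
Let $\Cal H$ be the space of divergence free fields $w\in L^6(\R^3)$ with the
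norm $\|\nabla w\|$. We define a compact operator $\Cal L$ in $\Cal H$ by
\begin{equation}\label{4.L}
(\nabla\Cal Lw,\nabla\psi)=-((U,\nabla)w+(w,\nabla)U,\psi),\qquad\psi\in\Cal H .
\end{equation}
It is the small scale limit of \eqref{2.lin}. It preserves the mutually orthogonal
subspaces $\Cal H_m$, $m\in\mathbb Z$, of fields whose cylindrical components depend on
$\varphi$ through the factor $e^{im\varphi}$.

\begin{theorem}\label{Th.ring}
There are $c_0>0$ and $m_0$ such that, for every $m\ge m_0$, the restriction of $\Cal L$ to
$\Cal H_m$ has at least $c_0m^2$ eigenvalues with $\Ree\lambda\ge c_0m^{-2}$.
\end{theorem}

Let $m\ge2$, $h=1/m$ and $D=-ih\nabla$. We give $\Cal H_m$ the norm $\|Dw\|$ and consider
$T_m=im\Cal L|_{\Cal H_m}$. Then $T_m=P_m+Q_m$, where
\begin{equation}\label{4.PQ}
(DP_mw,D\psi)=((U,D)w,\psi),\qquad(DQ_mw,D\psi)=-ih((\nabla U)w,\psi).
\end{equation}
The operator $P_m$ is self-adjoint because $\divv U=0$. For $w\in\Cal H_m$ we have
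$\partial_\varphi w=imw+Jw$, so
\begin{equation}\label{4.hardy}
(e_\varphi,D)w=r^{-1}(w-ihJw),\qquad\|w/r\|\le2\|Dw\| .
\end{equation}
We shall show that the eigenvalues of $T_m$ with real part close to $E$ keep away from the real
axis, and that there are many of them. A symmetry then puts half of them on the unstable side.

\begin{lemma}\label{L.gap}
There is $\delta\in(0,E)$ such that, for all large $m$, every eigenvalue $\zeta$ of $T_m$
with $\Ree\zeta\ge E-\delta$ satisfies $|\Imm\zeta|\ge\delta h$.
\end{lemma}

\begin{proof}
If not, there is a sequence $m\to\infty$ with eigenpairs $T_mw=\zeta w$ such that
$\|Dw\|=1$, $\liminf\Ree\zeta\ge E$ and $\Imm\zeta=o(h)$. All limits below are taken along
this sequence.

\emph{Step 1: concentration.} By \eqref{4.PQ} and \eqref{4.hardy},
$\Ree\zeta=((U,D)w,w)+O(h)$. We complete the square in the $r$- and $z$-derivatives and use
\eqref{4.hardy} for the $\varphi$-derivative. This gives
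$$
E-((U,D)w,w)=E\sum_{j=1}^3\|D_jw-\xi_jw\|^2+\int V|w|^2dx+O(h),
$$
where
$$
V=\frac E{r^2}-\frac{U_\varphi}r-\frac{U_r^2+U_z^2}{4E}
=\frac{E-\Phi}{Er^2}\Big(E+\frac r2(|U|-U_\varphi)\Big)\ge\frac{E-\Phi}{r^2}\ge0 .
$$
It follows that $\zeta\to E$ and that, for every neighbourhood $\Cal O$ of $\Gamma$,
\begin{equation}\label{4.conc}
\|D_jw-\xi_jw\|\to0,\qquad\|w/r\|_{L^2(\R^3\setminus\Cal O)}\to0,\qquad\|\xi\cdot w\|\to0 .
\end{equation}
The last relation follows from the first one and $\divv w=0$.

\emph{Step 2: the pressure.} For every compactly supported $\psi\in H^1$, not necessarily
divergence free, we have
\begin{equation}\label{4.ev}
\zeta(Dw,D\psi)-((U,D)w,\psi)+ih((\nabla U)w+\nabla q,\psi)=0,
\end{equation}
where $q\in L^6$ solves
$$
-\Delta q=\divv\big((U,\nabla)w+(w,\nabla)U\big)=2\divv((\nabla U)w).
$$
Thus $\|\nabla q\|\le C$. Since $\partial_\varphi q=imq$, also $\|q/r\|\le Ch$.
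By \eqref{4.conc} and $S\xi=0$ on $\Gamma$,
$$
h\divv(Sw)=i\sum_{j,k}S_{jk}D_jw_k+O(h)=i(S\xi)\cdot w+o(1)=o(1)\quad\text{in }L^2 .
$$
Consequently $(\nabla q,Sw)=-(q,\divv(Sw))\to0$.

\emph{Step 3: the multiplier.} We put $\psi=Sw$ in \eqref{4.ev}, take the imaginary part and
divide by $h$. The first term gives
$$
\frac{\Imm\zeta}h\sum_j(D_jw,SD_jw)+\Ree\Big[\zeta\sum_j(D_jw,(\partial_jS)w)\Big]
=E\big([(\xi,\nabla)S]w,w\big)+o(1).
$$
The second term gives $\Ree((U,\nabla)w,Sw)=-\frac12([(U,\nabla)S]w,w)$. By Step~2 we arrive at
\begin{equation}\label{4.form}
\int\Cal Q_x(w(x))\,dx\to0,
\end{equation}
where
$$
\Cal Q_x(w)=\big[(E\xi-\tfrac12U,\nabla)S\big]w\cdot w^*+\Ree\big((\nabla U)w\cdot Sw^*\big).
$$
The cylindrical components of $S$ do not depend on $\varphi$, so
$(e_\varphi,\nabla)S=(JS-SJ)/r$. Hence, by \eqref{4.id}, for $x\in\Gamma$
$$
\Cal Q_x(w)=\frac{|U|}{2r}(JS-SJ)w\cdot w^*+\Ree\big((\nabla U)w\cdot Sw^*\big)=\Ree(Mw\cdot Sw^*).
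$$
By Lemma~\ref{L.geom} and compactness, there are $c,C>0$ and a bounded neighbourhood $\Cal O$
of $\Gamma$, separated from the axis, such that
$$
\Cal Q_x(w)+C|\xi\cdot w|^2\ge c|w|^2,\qquad x\in\Cal O,\ w\in\C^3 .
$$
Now \eqref{4.conc} and \eqref{4.form} imply that $\|w/r\|\to0$. Since $|\xi|\le C/r$, the first
relation in \eqref{4.conc} gives $\|Dw\|\to0$. This contradicts $\|Dw\|=1$.
\end{proof}

\begin{lemma}\label{L.count}
For every $\delta\in(0,E)$ there is $c>0$ such that, for all large $m$, the operator $T_m$
has at least $cm^2$ eigenvalues with $\Ree\zeta\ge E-\delta$.
\end{lemma}

\begin{proof}
Write $y=(r,z)$. Fix a point $y_0$ of the cross-section of $\Gamma$ and put
$\vartheta=\varphi+\xi_z(y_0)z$, so that $\nabla\vartheta=\xi$ at $y=y_0$. Fix also a non-zero
smooth function $f_0$ supported in the unit disc. For $A\ge1$ consider the fields
$$
w=h\rot\big(e^{im\vartheta}f\,e_r\big)\in\Cal H_m,\qquad f(y)=f_0\Big(\frac{y-y_*}{Ah}\Big),
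$$
where the disc $|y-y_*|\le Ah$ lies in a small disc $|y-y_0|<\delta_1$. Differentiating, we get
$$
\|w-ie^{im\vartheta}f\,\nabla\vartheta\times e_r\|+\sum_j\|D_jw-(\partial_j\vartheta)w\|
\le C(A^{-1}+h)\|f\|.
$$
Since $U\cdot\xi=E|\xi|^2$ at $y_0$, it follows that
$$
\frac{((U,D)w,w)}{\|Dw\|^2}=E+O(A^{-1}+h+\delta_1).
$$
We fix $A$ and $\delta_1$ so that this ratio is at least $E-\delta/2$ for large $m$. There are
$c'm^2$ such fields with disjoint supports. Both quadratic forms are local, so
$P_m\ge E-\delta/2$ on the span of these fields.

Next we show that the Hilbert--Schmidt norms of $Q_m$ are bounded. Let $\Xi$ be a closed square
in the half-plane $r>0$ which contains the cross-section of $\supp U$, and let $\iota_m$ be the
restriction from $\Cal H_m$ to $L^2$ of the solid torus generated by $\Xi$. By \eqref{4.hardy}, the
vector $W(y)$ of cylindrical components of $e^{-im\varphi}w$ satisfies
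$$
\|W\|^2_{L^2(\Xi)}+h^2\|\nabla_yW\|^2_{L^2(\Xi)}\le C\|Dw\|^2 .
$$
The $j$th Neumann eigenvalue of a square grows like $j$. By the min-max principle, the singular
values of $\iota_m$ obey $s_j(\iota_m)^2\le C(1+h^2j)^{-1}$. As
$Q_m=-ih\,\iota_m^*(\nabla U)\iota_m$, we obtain
$$
\|Q_m\|_{\HS}^2\le Ch^2\sum_js_j(\iota_m)^4\le C .
$$
By Lemma~\ref{L.kahan}, $T_m$ has at least $c'm^2-C\delta^{-2}$ eigenvalues with $\Ree\zeta\ge E-\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th.ring}]
Let $O=\operatorname{diag}(1,-1,-1)$. The parities of the components of $U$ in $z$ show that
$OU(Ox)=-U(x)$. Hence the antilinear involution $w(x)\mapsto Ow^*(Ox)$ of $\Cal H_m$ anticommutes
with $\Cal L$ and commutes with $T_m$. So the spectrum of $T_m$, with multiplicities, is symmetric
about the real axis. Take $\delta$ from Lemma~\ref{L.gap}. Then half of the eigenvalues with
$\Ree\zeta\ge E-\delta$ satisfy $\Imm\zeta\ge\delta h$, and by Lemma~\ref{L.count} there are at least
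$cm^2/2$ of these. The corresponding eigenvalues $\lambda=\zeta/(im)$ of $\Cal L$ have
$\Ree\lambda\ge\delta m^{-2}$.
\end{proof}

For a compact operator $L$ and $\eps>0$, let $\nu_\eps(L)$ be the number of its eigenvalues with
$\Ree\lambda>\eps$, and let
$$
\Sigma_\eps(L)=\sum_\lambda(\Ree\lambda-\eps)_+ .
$$

\begin{corollary}\label{C.ring}
There are $c_1,\eps_0>0$ such that $\Sigma_\eps(\Cal L)\ge c_1\eps^{-1/2}$ for $0<\eps\le\eps_0$.
\end{corollary}

\begin{proof}
Let $K=(c_0/8\eps)^{1/2}$. For small $\eps$, the subspaces $\Cal H_m$ with $K\le m\le2K$ together
supply at least $cK^3$ eigenvalues with $\Ree\lambda\ge2\eps$.
\end{proof}

\section{Sharp lower bounds}\label{s5}

\subsection{Arrays of vortex rings}
Choose $\kappa\in(0,1/4]$ so that $\Omega$ contains an open cube of side $4\kappa|\Omega|^{1/3}$.
For $\T^3$ and $\R^3$ take $\kappa=1/4$. In this section all constants depend on $\kappa$ only. Put
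$$
d=\kappa\ell,\qquad a=d^2/\alpha\in(0,1].
$$
The balls $x_j+dB$ have diameter $4d$, so $\Omega$ contains $\lfloor N^{1/3}\rfloor^3\ge N/8$ disjoint
balls of this form, and arbitrarily many if $\Omega=\R^3$. Given $n$ such balls, $\eps>0$ and
$0<\tau<1$, we set
\begin{equation}\label{5.u}
\bar u_*(x)=\frac{\gamma\alpha}{\eps\tau d}\sum_{j=1}^nU\Big(\frac{x-x_j}{\tau d}\Big),\qquad
g=\gamma(1-\alpha\Delta)\bar u_* .
\end{equation}
The summands have disjoint supports, so $(\bar u_*,\nabla)\bar u_*$ is a gradient. Thus $\bar u_*$ is an
equilibrium of \eqref{2.weak} with the force $g$. Both fields are divergence free and compactly
supported in the balls, hence have zero mean.

\begin{theorem}\label{Th.array}
There are $\tau_0,c_2>0$ with the following property. For every $\eps\in(0,\eps_0]$ and every
family of $n$ disjoint balls as above, there is $\tau\in[\tau_0,1)$ such that
$$
\nu_\gamma(L_{\bar u_*})\ge c_2\,n\,\eps^{-3/2}.
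$$
\end{theorem}

For the proof we transfer $L_{\bar u_*}$ to a space that does not depend on $\tau$. We write
$L_1\sim L_2$ if two compact operators have the same non-zero eigenvalues with the same
multiplicities. Recall that $L_1L_2\sim L_2L_1$ if both factors are bounded and one is compact.
An operator and the direct sum of $n$ copies of it are denoted by the same letter when the space is
clear.

\subsection{Reduction to the balls}
Let $X$ be the space of divergence free fields in $H^1(B)$, and let $\iota:X\to L^2(B)$ be the
embedding. Define a bounded operator $\Cal B:L^2(B)\to X$ by
$$
(\Cal Bw,\psi)_X=\int_B(U\otimes w+w\otimes U):\nabla\psi^*\,dx .
$$
For $s\ge0$, let $\Cal V_s$ be the space of divergence free fields on $\R^3$ with the squared norm
$\|\nabla w\|^2+s\|w\|^2$, where $\Cal V_0=\Cal H$. Let $R_s:\Cal V_s\to X$ be the restriction to $B$,
and put $\Cal G_s=R_sR_s^*$. By the Sobolev inequality, the norms of $R_s$ are bounded uniformly
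in $s$. Integration by parts in \eqref{4.L} gives
\begin{equation}\label{5.L0}
\Cal L=R_0^*\Cal B\iota R_0 .
\end{equation}

We now give $\mathbf H^1$ the scalar product $(\alpha d)^{-1}(\cdot,\cdot)_\alpha$. In the variable
$y=x/d$ it becomes $(\nabla\cdot,\nabla\cdot)+a(\cdot,\cdot)$. Define
$$
R_\Omega:\mathbf H^1\to X^n,\qquad(R_\Omega w)_j(y)=w(x_j+dy).
$$
By \eqref{2.poi} and the disjointness of the balls, $\|R_\Omega\|\le C$ independently of $n$.
The whole influence of the boundary and of the other vortices is contained in the operator
$$
\Cal R=R_\Omega R_\Omega^*-\Cal G_a\quad\text{in }X^n,\qquad\|\Cal R\|\le C .
$$
It is self-adjoint and does not depend on $\tau$. Let $\Cal N\subset X$ be the closed subspace of
those $w$ for which
$$
(\nabla w,\nabla\psi)+a(w,\psi)=0\quad\text{for all divergence free }\psi\in C_0^\infty(B),
$$
and let $\Pi_{\Cal N}$ be the orthogonal projection onto it. For $f\in X^n$, both
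$w=(R_\Omega R_\Omega^*f)_j$ and $w=\Cal G_af_j$ satisfy
$(\nabla w,\nabla\psi)+a(w,\psi)=(f_j,\psi)_X$ for all such $\psi$. So the range of $\Cal R$
lies in $\Cal N^n$, and by self-adjointness
\begin{equation}\label{5.R}
\Cal R=\Pi_{\Cal N}\Cal R\,\Pi_{\Cal N}.
\end{equation}

Let $Z_\tau:X\to X$ be the dilation $(Z_\tau w)(y)=w(\tau y)$. The change of variables
$x=x_j+\tau dy$ in \eqref{2.lin} gives
$$
L_{\bar u_*}=\frac{\gamma\tau}\eps\,R_\Omega^*Z_\tau^*\,\Cal B\iota\,Z_\tau R_\Omega .
$$
The map $w\mapsto\tau^{1/2}w(\tau\,\cdot)$ is unitary from $\Cal V_a$ onto $\Cal V_{a\tau^2}$,
whence $\tau Z_\tau\Cal G_aZ_\tau^*=\Cal G_{a\tau^2}$. Therefore
\begin{equation}\label{5.red}
\frac\eps\gamma L_{\bar u_*}\sim\tau Z_\tau(\Cal G_a+\Cal R)Z_\tau^*\Cal B\iota
=\Cal G_0\Cal B\iota+\Cal K(\tau)\iota,
\end{equation}
where
$$
\Cal K(\tau)=(\Cal G_{a\tau^2}-\Cal G_0)\Cal B+\tau Z_\tau\Cal RZ_\tau^*\Cal B .
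$$

\begin{lemma}\label{L.hol}
There is $\tau_1\in(0,1/2)$ such that $\Cal K(\tau)$ extends from $(0,2\tau_1)$ to a holomorphic
function in the disc $|\tau|<2\tau_1$, with values in the bounded operators from $L^2(B)^n$ to
$(X\cap H^2(B))^n$. Moreover, $\Cal K(0)=0$ and $\|\Cal K(\tau)\|\le C$ in this disc.
\end{lemma}

\begin{proof}
For $k\ge0$, the Fourier multiplier $(k^2-\Delta)^{-1}\Pi$ in $\R^3$, where $\Pi$ is the Leray
projection, has the kernel
$$
\mathsf G_k(x)=\frac1{4\pi}\sum_{j=0}^\infty(-k)^j
\Big(\frac{|x|^{j-1}}{j!}\,\mathrm{Id}-\frac{\nabla\otimes\nabla\,|x|^{j+1}}{(j+2)!}\Big).
$$
For $k>0$ this is the expansion of
$$
\frac{e^{-k|x|}}{4\pi|x|}\,\mathrm{Id}+\nabla\otimes\nabla\,\frac{1-e^{-k|x|}}{4\pi k^2|x|}.
$$
With $k=\sqrt a\,\tau$, the field $(\Cal G_{a\tau^2}-\Cal G_0)\Cal Bw$ is the restriction to $B$ of
$$
-(\mathsf G_k-\mathsf G_0)*\divv(U\otimes w+w\otimes U).
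$$
In the series, the term with $j=1$ is constant in $x$, and the terms with $j\ge2$ are homogeneous
of degree $j-1\ge1$. So the $x$-derivatives of $\mathsf G_k-\mathsf G_0$ of order at most three are
entire functions of $k$ with values in $L^1(\{|x|<4\})$. By Young's inequality, the first term of
$\Cal K$ has the required properties. Its values remain divergence free by analytic continuation.

Every $w\in\Cal N$ satisfies $\rot(\Delta-a)w=0$ and $\divv w=0$, hence $\Delta(\Delta-a)w=0$.
The interior analyticity estimates for elliptic equations with constant coefficients
\cite[\S4.4]{Hor} give
$$
\sup_{|x|\le1}|\nabla^jw|\le C^{j+1}j!\,\|w\|_X .
$$
Here $C$ does not depend on $a\in(0,1]$, because $w(x)e^{\sqrt a(ix_4+x_5)}$ solves the fixed
elliptic equation
$(\Delta+\partial_4^2+\partial_5^2)(\Delta+2\partial_4^2+\partial_5^2)W=0$.
Let $Y_jf$ be the homogeneous part of degree $j$ of the Taylor series of $\Pi_{\Cal N}f$ at the
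origin. It is divergence free, and $\|Y_j\|_{X\to H^2(B)}\le C^{j+1}$. For small $\tau>0$ we have
$Z_\tau\Pi_{\Cal N}=\sum_j\tau^jY_j$, so that by \eqref{5.R}
$$
\tau Z_\tau\Cal RZ_\tau^*\Cal B=\sum_{i,j\ge0}\tau^{i+j+1}\,Y_i\Cal RY_j^*\Cal B .
$$
The adjoints are taken in $X$. This series converges in the required operator norm in a disc whose
radius is independent of $n$ and $a$.
\end{proof}

\subsection{Proof of Theorem \ref{Th.array}}
Let $\Cal E:X\to\Cal H$ be a bounded divergence free extension operator, so that
$R_0\Cal E=\mathrm{Id}$. It exists because fields from $X$ have zero flux through $\partial B$,
so one can solve the Stokes problem in a shell around $B$. Consider the holomorphic family
of compact operators
$$
\Cal L_n(\tau)=\Cal L+\Cal E\Cal K(\tau)\iota R_0\quad\text{in }\Cal H^n,\qquad|\tau|<2\tau_1 .
$$
By \eqref{5.L0}, $\Cal L_n(\tau)=(R_0^*\Cal B\iota+\Cal E\Cal K(\tau)\iota)R_0$. Moving $R_0$ to
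the left and using \eqref{5.red}, we see that
\begin{equation}\label{5.sim}
\Cal L_n(\tau)\sim\frac\eps\gamma L_{\bar u_*}\qquad\text{for }0<\tau\le\tau_1 .
\end{equation}

We claim that the self-adjoint part $\Ree L=(L+L^*)/2$ of $L=\Cal L_n(\tau)$ has singular values
\begin{equation}\label{5.sing}
s_k(\Ree\Cal L_n(\tau))\le C_*(n/k)^{2/3},\qquad|\tau|\le\tau_1 .
\end{equation}
Indeed, the embeddings $H^1(B)\subset L^2(B)$ and $H^2(B)\subset H^1(B)$ have singular values
$O(k^{-1/3})$. For direct sums of $n$ copies of them we thus have $s_k\le C(n/k)^{1/3}$.
The transport term in \eqref{4.L} is skew-symmetric, so
$$
\Ree\Cal L=-\tfrac12(\iota R_0)^*(\nabla U+\nabla U^T)(\iota R_0)
$$
contains two such factors. By Lemma~\ref{L.hol}, so does $\Cal E\Cal K(\tau)\iota R_0$. Now
\eqref{5.sing} follows from the inequalities $s_{2k-1}(L_1L_2)\le s_k(L_1)s_k(L_2)$ and
$s_{2k-1}(L_1+L_2)\le s_k(L_1)+s_k(L_2)$.

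Let $f(\tau)=\Sigma_\eps(\Cal L_n(\tau))$. The operator $\Cal L_n(0)$ is the direct sum of $n$ copies of
$\Cal L$. Hence Corollary~\ref{C.ring} and Lemma~\ref{L.fan} give
$$
f(0)\ge c_1n\eps^{-1/2},\qquad\max_{|\tau|\le\tau_1}f(\tau)\le2C_*^{3/2}n\eps^{-1/2}.
$$
The two bounds have the same order in $n$ and $\eps$. We choose $\tau_0\le\tau_1/2$ so that
$4(\tau_0/\tau_1)^{1/4}C_*^{3/2}\le c_1/2$. By Lemma~\ref{L.sub}, there is a real
$\tau\in[\tau_0,\tau_1]$ with $f(\tau)\ge\frac12c_1n\eps^{-1/2}$. For this $\tau$,
Lemma~\ref{L.fan} and \eqref{5.sim} give
$$
\nu_\gamma(L_{\bar u_*})=\nu_\eps(\Cal L_n(\tau))\ge\Big(\frac{c_1}{6C_*}\Big)^3n\eps^{-3/2}.
$$
The theorem is proved.\qed

\subsection{Proof of Theorem \ref{Th.low}}
Let $\bar u_*$ and $g$ be given by \eqref{5.u}, with $\tau$ from Theorem~\ref{Th.array}. Since
$\tau d\le\sqrt\alpha$,
$$
\|g\|^2\le C\gamma^2\Big(\frac{\gamma\alpha}{\eps\tau d}\Big)^2
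\Big(\frac\alpha{(\tau d)^2}\Big)^2n(\tau d)^3
=C\,\frac{\alpha^4\gamma^4}{(\tau d)^3}\,n\eps^{-2}.
$$
As $\tau d\ge\tau_0\kappa\ell$, there is a constant $C_3$ such that $\|g\|\le F$ whenever
$C_3n\eps^{-2}\le G$. On the other hand, \eqref{2.ind} gives
$$
\dim_H\mathscr A\ge c_2n\eps^{-3/2}.
$$
We may use any $\eps\le\eps_0$ and any $n\le n_*:=\lceil N/8\rceil$. Put $G_*=C_3\eps_0^{-2}$.

If $G<G_*$, we take $g=0$, and \eqref{1.low} holds as soon as $c\le1/G_*$.

If $G_*\le G\le G_*n_*$, we take $\eps=\eps_0$ and $n=\lfloor G/G_*\rfloor$. Then
$\dim_H\mathscr A\ge cG$. This completes the proof for $\R^3$, where $n_*=\infty$.

If $G>G_*n_*$, we take $n=n_*$ and $\eps=(C_3n_*/G)^{1/2}<\eps_0$. Then
$$
\dim_H\mathscr A\ge c_2C_3^{-3/4}G^{3/4}n_*^{1/4}\ge cG^{3/4}N^{1/4}.
$$
The proof is complete.\qed

\appendix
\section{A collective Sobolev inequality in domains of finite volume}\label{sA}

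Up to the value of the constant, the next inequality follows in a bounded domain from Lieb's
bound for $\|\rho\|_{L^3}$ \cite{Lieb} and H\"older's inequality. We give a direct proof by
splitting frequencies, in the spirit of \cite{Rum}, which also covers the torus.

\begin{theorem}\label{Th.A}
Let $\Omega$ be $\T^3$ or a bounded domain, and let $\{\theta_j\}_{j=1}^n$ be orthonormal in
$\mathbf H^1$ with respect to $(\cdot,\cdot)_\alpha$. Then $\rho=\sum_j|\theta_j|^2$ satisfies
$$
\|\rho\|\le c_A\,\frac{|\Omega|^{1/6}n^{1/3}}\alpha,
$$
where $c_A$ is an absolute constant. In a bounded domain, $c_A=9(2\pi)^{-4/3}$.
\end{theorem}

\begin{proof}
Let $\Omega$ be bounded, and extend $\theta_j$ by zero to $\R^3$. The divergence free fields
$\psi_j=(-\alpha\Delta)^{1/2}\theta_j$ have Gram matrix at most $\mathrm{Id}$ in $L^2$. So the
operator $\Psi=\sum_j(\cdot,\psi_j)\psi_j$ satisfies $0\le\Psi\le\mathrm{Id}$ and
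$\|\Psi\|_{\HS}\le n^{1/2}$. We split $\sqrt\alpha\,\theta_j=(-\Delta)^{-1/2}\Pi\psi_j$ into the parts
with frequencies $|k|\le K$ and $|k|>K$, and denote by $\rho_<$ and $\rho_>$ the sums over $j$ of the
squared moduli of these parts. The symbol of $\Pi$ is a projection of rank two, so Bessel's
inequality gives
$$
\rho_<(x)\le\frac2{(2\pi)^3}\int_{|k|\le K}\frac{dk}{|k|^2}=\frac K{\pi^2}.
$$
Let $W$ be the Fourier multiplier $\mathbf 1_{|k|>K}|k|^{-1}\Pi$, and let $\mathsf w$ be the
matrix kernel of $W^2$. For a bounded function $V\ge0$ with compact support we have
$\int\rho_>V\,dx=\Tr(WVW\Psi)\le n^{1/2}\|WVW\|_{\HS}$. By the inequalities of Young and the
Plancherel theorem,
\begin{align*}
\|WVW\|_{\HS}^2&=\iint V(x)V(y)|\mathsf w(x-y)|^2dx\,dy\\
&\le\|V\|^2\frac2{(2\pi)^3}\int_{|k|>K}\frac{dk}{|k|^4}=\frac{\|V\|^2}{\pi^2K}.
\end{align*}
Hence $\|\rho_>\|^2\le n/(\pi^2K)$. Since $(\alpha\rho)^{1/2}\le\rho_<^{1/2}+\rho_>^{1/2}$, the triangle
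inequality in $L^4(\Omega)$ yields
$$
\|\alpha\rho\|^{1/2}\le\Big(\frac{K|\Omega|^{1/2}}{\pi^2}\Big)^{1/2}+\Big(\frac n{\pi^2K}\Big)^{1/4}.
$$
The minimum of the right-hand side over $K>0$ is $3(2\pi)^{-2/3}|\Omega|^{1/12}n^{1/6}$.

On the torus the two integrals become sums over $k\in\mathbb Z^3\setminus\{0\}$. For all $K>0$
these are bounded by $CK$ and $C/K$, and the rest of the argument is unchanged.
\end{proof}

\section{Three lemmas on non-self-adjoint operators}\label{sB}

The first lemma is a counting version of Kahan's theorem on nearly Hermitian matrices \cite{Kah}.

\begin{lemma}\label{L.kahan}
Let $T=P+Q$, where $P$ is compact and self-adjoint and $Q$ is a Hilbert--Schmidt operator. Let
$e,\delta>0$, and suppose that the quadratic form of $P$ is at least $e+\delta$ on the unit sphere of an
$n$-dimensional subspace. Then $T$ has at least $n-4\delta^{-2}\|Q\|_{\HS}^2$ eigenvalues with
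$\Ree\zeta\ge e$.
\end{lemma}

\begin{proof}
Let the space be finite dimensional, and let $\nu$ be the number of such eigenvalues. In a Schur
basis, $T=\Lambda+T_1$ with $\Lambda$ diagonal and $T_1$ strictly upper triangular. Since
$\Imm T=\Imm Q$, where $\Imm T=(T-T^*)/2i$, we have
$$
\|\Ree T_1\|_{\HS}=\|\Imm T_1\|_{\HS}\le\|Q\|_{\HS}.
$$
So $P-\Ree\Lambda=\Ree T_1-\Ree Q$ has Hilbert--Schmidt norm at most $2\|Q\|_{\HS}$. Its form is
therefore less than $\delta$ on a subspace of codimension at most $4\delta^{-2}\|Q\|_{\HS}^2$. The
form of $\Ree\Lambda$ is less than $e$ on a subspace of codimension $\nu$. The intersection of these
two subspaces meets the given one only at zero, which proves the claim.

In general, we compress $T$ to an increasing sequence of finite dimensional subspaces that contain the
given one and have dense union. The compressions converge to $T$ in norm. Choose $e'\in(0,e)$ so that
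$T$ has no eigenvalues with $e'\le\Ree\zeta<e$. By the stability of Riesz projections, the compressions
eventually have as many eigenvalues in $\Ree\zeta>e'$ as $T$ has in $\Ree\zeta\ge e$.
\end{proof}

\begin{lemma}\label{L.fan}
Let $L$ be compact and let $s_k(\Ree L)\le C_*(n/k)^{2/3}$ for all $k$. Then
$$
\Sigma_\eps(L)\le3C_*n^{2/3}\nu_\eps(L)^{1/3}\qquad\text{and}\qquad
\Sigma_\eps(L)\le2C_*^{3/2}n\eps^{-1/2}.
$$
\end{lemma}

\begin{proof}
Let $\nu=\nu_\eps(L)$. We compute the trace of $L$ on the $\nu$-dimensional spectral subspace for
$\Ree\lambda>\eps$ in an orthonormal basis. By Ky Fan's principle,
$$
\Sigma_\eps(L)+\eps\nu\le\sum_{k\le\nu}s_k(\Ree L)\le3C_*n^{2/3}\nu^{1/3}.
$$
This gives the first inequality. Maximizing $3C_*n^{2/3}\nu^{1/3}-\eps\nu$ over $\nu\ge0$ gives the second.
\end{proof}

The last lemma combines a variant of Vesentini's theorem on the subharmonicity of the spectral radius
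\cite{Ves} with a weak form of Beurling's estimate for harmonic measure.

\begin{lemma}\label{L.sub}
Let $L(\tau)$ be a holomorphic family of compact operators in a neighbourhood of the disc
$|\tau|\le\tau_1$. Then $f(\tau)=\Sigma_\eps(L(\tau))$ is continuous and subharmonic, and for
$0<\tau_0\le\tau_1/2$
$$
f(0)\le\max_{\tau\in[\tau_0,\tau_1]}f(\tau)+2\Big(\frac{\tau_0}{\tau_1}\Big)^{1/4}\max_{|\tau|\le\tau_1}f(\tau).
$$
\end{lemma}

\begin{proof}
Fix $\tau_*$ and choose $\eps'\in(0,\eps)$ so that $L(\tau_*)$ has no eigenvalues on the line
$\Ree\lambda=\eps'$. Near $\tau_*$, the Riesz projection for the half-plane $\Ree\lambda>\eps'$ is
holomorphic and has constant finite rank. So the eigenvalues in this half-plane are those of a
holomorphic matrix $\mathsf A(\tau)$, and $f$ is continuous. By Jensen's formula,
$$
f(\tau)=\frac1{2\pi}\int_0^{2\pi}\log\big|\det\big(e^{i\phi}-e^{\mathsf A(\tau)-\eps}\big)\big|\,d\phi .
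$$
Thus $f$ is an average of subharmonic functions and is itself subharmonic.

In the disc slit along $[\tau_0,\tau_1]$, consider the harmonic function
$$
H(\tau)=2\tau_1^{-1/4}\Ree(\tau_0-\tau)^{1/4},
$$
with the principal branch of the root. It is continuous in the closed disc and satisfies
$H\ge\sqrt2\,\tau_1^{-1/4}|\tau_0-\tau|^{1/4}$. In particular, $H\ge0$ on the slit and $H\ge1$ on the
circle $|\tau|=\tau_1$. Since $f\ge0$, the maximum principle gives
$$
f\le\max_{[\tau_0,\tau_1]}f+H\max_{|\tau|\le\tau_1}f
$$
in the slit disc. It remains to put $\tau=0$.
\end{proof}

\end{document}
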